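# A short proof of the Igusa–Orr–Todorov–Weyman theorem on cluster complexes and semi-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa, Orr, Todorov and Weyman proved that the cluster complex of a Dynkin quiver triangulates a sphere, and that its codimension-one skeleton is the union of the supports of the virtual semi-invariants weighted by positive roots. We give a short proof from Gabriel's theorem and elementary module theory. It uses no generic decomposition, saturation theorem, spanning theorem for semi-invariants, Auslander–Reiten theory, or completion or mutation of tilting modules.

## 1. The theorem

Let $k$ be an algebraically closed field of any characteristic. Let $Q$ be a simply laced Dynkin quiver with any orientation. Number its vertices $1,\dots,n$ so that arrows go from smaller to larger vertices. A *module* is a finite-dimensional representation of $Q$ over $k$.

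Let $P(v)$ be the indecomposable projective at $v$, so that $\operatorname{Hom}(P(v),V)=V_v$, and put $p_v=\underline{\dim}\,P(v)$. The Euler form on $\mathbb R^n$ is
$$\langle x,y\rangle=\sum_v x_vy_v-\sum_{u\to v}x_uy_v .$$
Inside this form, a module stands for its dimension vector. We write $\operatorname{Ext}$ for $\operatorname{Ext}^1$.

We use three textbook facts [ASS].

* **(F1)** Submodules of projectives are projective, so $\operatorname{Ext}^2=0$. Moreover $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)-\dim\operatorname{Ext}(U,V)$.
* **(F2)** Every module $T$ is a direct sum of indecomposables, uniquely up to order and isomorphism. The radical of $\operatorname{End}(T)$ is nilpotent. In such a decomposition, it consists of the matrices in which no entry is an isomorphism.
* **(F3)** (Gabriel's theorem.) Taking dimension vectors is a bijection from the isomorphism classes of indecomposables to the finite set $\Phi_+$ of positive roots. The indecomposable $M_\beta$ of dimension $\beta$ has $\operatorname{End}(M_\beta)=k$ and $\operatorname{Ext}(M_\beta,M_\beta)=0$.

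**The complex.** Put $\Phi'=\Phi_+\cup\{-p_1,\dots,-p_n\}$. A subset $\sigma\subseteq\Phi'$ is *compatible* if

* $\operatorname{Ext}(M_\alpha,M_\beta)=0$ for all positive $\alpha,\beta\in\sigma$, and
* $\beta_v=0$ whenever $\sigma$ contains both $-p_v$ and the positive root $\beta$.

The compatible sets are the simplices of the *cluster tilting complex* $\mathcal T(Q)$.

**The walls.** For $\beta\in\Phi_+$ put
$$D(\beta)=\{x\in\mathbb R^n:\ \langle x,\beta\rangle=0,\ \ \langle x,U\rangle\le 0\text{ for all submodules }U\subseteq M_\beta\}.$$

In [IOTW] these two definitions refer to the general representation of dimension $\beta$. That representation is $M_\beta$, so the definitions agree. Indeed, the orbit of $M_\beta$ has dimension $\sum\beta_v^2-1=\sum_{u\to v}\beta_u\beta_v$, so it is open and dense in the representation space.

**Virtual semi-invariants.** A *presentation of class* $x\in\mathbb Z^n$ is any homomorphism $\varphi:P_1\to P_0$ between projectives of the form $\bigoplus_v P(v)^{\gamma_v}$ with $\underline{\dim}\,P_0-\underline{\dim}\,P_1=x$. An automorphism $g$ of such a projective is block triangular, with diagonal blocks $g_{vv}\in GL_{\gamma_v}(k)$. Put $\chi_\beta(g)=\prod_v\det(g_{vv})^{\beta_v}$.

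A *virtual semi-invariant of class $x$ and weight $\beta$* is a family $f$ of polynomial functions, one on each space $\operatorname{Hom}(P_1,P_0)$ of class $x$, such that
$$f(\varphi\oplus 1_R)=f(\varphi),\qquad f(g_0\varphi g_1)=\chi_\beta(g_0)\chi_\beta(g_1)f(\varphi)\tag{1}$$
for all projectives $R$ and all $g_i\in\operatorname{Aut}(P_i)$. The *support* $\operatorname{supp}_{\mathbb Z}(\beta)$ is the set of classes $x$ for which a nonzero such $f$ exists.

**Theorem** (Igusa–Orr–Todorov–Weyman).

**(a)** *The map $\lambda:|\mathcal T(Q)|\to S^{n-1}$ sending the point with barycentric coordinates $(x_a)$ to $\sum x_aa\,/\,\|\sum x_aa\|$ is a well-defined homeomorphism.*

**(b)** *The image of the $(n-2)$-skeleton is*
$$\lambda\big(|\mathcal T(Q)^{n-2}|\big)=\bigcup_{\beta\in\Phi_+}D(\beta)\cap S^{n-1}.$$

**(c)** *For every $\beta\in\Phi_+$ we have $\operatorname{supp}_{\mathbb Z}(\beta)=D(\beta)\cap\mathbb Z^n$.*

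Part (b) is the Main Theorem of [IOTW], their Theorem 8.1.7. Its statement calls $\lambda$ a homeomorphism and calls the sets $D(\beta)$ supports of semi-invariants, so we prove (a) and (c) as well. The results of [IOTW] on non-Dynkin quivers are neither used nor reproved.

## 2. Earlier proofs, and what is new

The original proof builds on the generic decomposition of Kac and Schofield and on the spanning and saturation theorems of Derksen and Weyman [DW]. It extends these to virtual dimension vectors and ends with an induction using the Auslander–Reiten translation.

Chindris [C] reproved (b) using quiver invariant theory and Schofield's perpendicular categories. Igusa, Orr, Todorov and Weyman [IOTW2] extended the theory to hereditary algebras using exceptional sequences; see also [ITW, Theorem 1.2.3].

The shortest route to (a) and (b) that I know in the literature combines two papers.

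* Marsh, Reineke and Zelevinsky [MRZ, §3] construct the fan, with $-p_v$ replaced by a negative simple root. They use dense orbits and the tilting theory of Bongartz and Happel–Ringel.
* Brüstle, Smith and Treffinger [BST, §3] identify the semistable modules on each cone by a trace computation. To find a *nonzero* such module on a cone of dimension less than $n$, they use Jasso's reduction theorem [J]. For cones of codimension one they give a second construction, which uses the theorem that an almost complete pair has two completions [AIR].

Related results are due to Ingalls–Thomas [IT], Yurikusa [Y] and Asai [A]. These later works apply well beyond Dynkin quivers.

What is new here is the proof. Each of the structural theorems above is replaced by a direct argument of a paragraph or two.

| Step | Input in earlier proofs | Argument here |
|---|---|---|
| The cones cover $\mathbb R^n$ | Generic decomposition, or dense orbits | Minimize a linear function |
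| The cones form a simplicial fan | Generic decomposition, or dense orbits and tilting theory | Trace identity and nilpotence of the radical |
| Walls lie in the skeleton | Saturation, or the trace identity | Trace identity, as in [BST] |
| The skeleton lies in the walls | Auslander–Reiten translation, perpendicular categories, reduction, or mutation | Off the walls, the star of a face is a single simplex |
| Supports are the sets $D(\beta)$ | Spanning and saturation theorems, or exceptional sequences | One determinant and one $2\times2$ matrix identity |

The main simplifications are the last two rows. In particular, we never need to know in advance that a compatible set extends to one of size $n$.

Several ingredients are borrowed, and all are proved below. Lemma 1 is the hereditary case of [BST, Lemma 3.12 and Proposition 3.13]. The quotient by the trace in Section 5 is the one [BST] use to label walls. That a vector determines the torsion class of its cone, which underlies our uniqueness argument, appears in [Y, A]. The minimization is a real-coefficient version of the classical device of replacing a split extension by a nonsplit one. Section 6 adapts the one-parameter-subgroup idea of King [K] to presentations.

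## 3. The trace identity

For $a\in\Phi'$ and a module $V$, define
$$
\begin{aligned}
h_a(V)&=\dim\operatorname{Hom}(M_a,V), & e_a(V)&=\dim\operatorname{Ext}(M_a,V) &&\text{if } a\in\Phi_+,\\
h_a(V)&=0, & e_a(V)&=\dim\operatorname{Hom}(P(v),V) &&\text{if } a=-p_v .
\end{aligned}
$$
By (F1), $\langle a,V\rangle=h_a(V)-e_a(V)$. Both functions are additive on direct sums. Vanishing of $h_a$ passes to submodules. Vanishing of $e_a$ passes to quotients, because $\operatorname{Ext}^2=0$ and $P(v)$ is projective. A set $\sigma$ is compatible exactly when $e_a(M_b)=0$ for all $a\in\sigma$ and all positive $b\in\sigma$.

An *expansion* of $x\in\mathbb R^n$ is an expression $x=\sum_{a\in\sigma}x_aa$ with $\sigma$ compatible and all $x_a>0$. The empty sum is allowed. Given an expansion, put
$$T=\bigoplus_{a\in\sigma\cap\Phi_+}M_a,\qquad h=\sum_{a\in\sigma}x_ah_a,\qquad e=\sum_{a\in\sigma}x_ae_a .$$
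Then $h,e\ge0$, $e(T)=0$, and $\langle x,V\rangle=h(V)-e(V)$.

The *trace* $tV\subseteq V$ is the sum of the images of all maps $T\to V$. It is zero exactly when $h(V)=0$. Since $tV$ is a quotient of some $T^r$, we have $e(tV)=0$. Since every map $T\to V$ lands in $tV$, we have $h(tV)=h(V)$. This gives the first of the following identities, and the second follows by subtraction:
$$\langle x,tV\rangle=h(V),\qquad \langle x,V/tV\rangle=-e(V).\tag{2}$$

**Lemma 1.** *Given an expansion of $x$, we have $x\in D(\beta)$ if and only if $h(M_\beta)=e(M_\beta)=0$.*

*Proof.* If $x\in D(\beta)$, then $h(M_\beta)=\langle x,tM_\beta\rangle\le0$. So $h(M_\beta)=0$, and $e(M_\beta)=-\langle x,\beta\rangle=0$.

Conversely, suppose both vanish. Then $\langle x,\beta\rangle=0$. Every $U\subseteq M_\beta$ has $h(U)=0$, so $\langle x,U\rangle=-e(U)\le0$. ∎

## 4. The sphere: proof of (a)

**Proposition 2.** *Every $x\in\mathbb R^n$ has exactly one expansion. If $x\in\mathbb Z^n$, its coefficients are integers.*

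*Existence.* The vector $p_v$ has coordinate $1$ at $v$ and $0$ at all smaller vertices. Starting from $x$, for $v=1,\dots,n$ in turn add $c_vp_v$, where $c_v\ge0$ is the least number that makes the $v$-th coordinate nonnegative. This gives
$$x=m-\sum_v c_vp_v,\qquad m_v\ge0,\quad c_v\ge0,\quad c_vm_v=0 .$$
If $x$ is integral, so are $m$ and $c$.

Put $G=\bigoplus_{\gamma\in\Phi_+}M_\gamma$ and $w(V)=\dim\operatorname{Hom}(G,V)$. Consider all ways of writing $m=\sum_{\alpha\in\Phi_+}u_\alpha\alpha$ with $u_\alpha\ge0$, allowing only integer $u_\alpha$ if $x$ is integral. They form a compact set, which is nonempty because the unit vectors are roots. Choose one that minimizes $\sum u_\alpha w(M_\alpha)$.

Suppose that $u_\alpha,u_\beta>0$ and that there is a nonsplit exact sequence
$$0\to M_\beta\to E\to M_\alpha\to0 .$$
Then $\alpha\ne\beta$ by (F3). The functor $\operatorname{Hom}(G,-)$ is left exact, and the projection $G\to M_\alpha$ does not lift to $E$. Hence $w(E)<w(M_\alpha)+w(M_\beta)$.

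Let $\varepsilon=\min(u_\alpha,u_\beta)$. Subtract $\varepsilon$ from $u_\alpha$ and $u_\beta$, and add $\varepsilon$ to $u_\gamma$ for each summand $M_\gamma$ of $E$, counted with multiplicity. This preserves $m$, nonnegativity and integrality, and lowers the minimum, a contradiction.

So the roots with $u_\alpha>0$ are compatible. They vanish wherever $m$ does, and in particular at each $v$ with $c_v>0$. After dropping zero terms, $x=\sum u_\alpha\alpha+\sum c_v(-p_v)$ is an expansion.

*Uniqueness.* Take two expansions of the same vector. For each $a$ occurring in both, subtract the smaller of its two terms from both sides. We obtain expansions of some vector $x$ on disjoint sets $\sigma$ and $\sigma'$, and must show that both sets are empty. Use primes for the objects attached to the second expansion.

Let $W=T'/tT'$. As $W$ is a quotient of $T'$, we have $t'W=W$. Applying (2) to each expansion gives
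$$h'(W)=\langle x,W\rangle=-e(T')\le0 .$$
Hence $W=t'W=0$. Thus $T'=tT'$, and by symmetry $T=t'T$. It follows that $T$ is the sum of the images of the composites $T\to T'\to T$.

The modules $T$ and $T'$ have no common indecomposable summand, so no matrix entry of such a composite is an isomorphism. By (F2), these composites lie in the nilpotent radical $J$ of $\operatorname{End}(T)$. Therefore $T=JT=J^2T=\dots=0$, and likewise $T'=0$.

Only vectors $-p_v$ remain, and they are linearly independent. So $\sigma=\sigma'=\varnothing$. ∎

Every compatible set is linearly independent: separating a nontrivial relation into its positive and negative terms would give two expansions of one vector. So $\lambda$ is well defined and continuous. It is bijective by Proposition 2, since the only preimage of a unit vector is its expansion rescaled to have coefficient sum $1$. As $|\mathcal T(Q)|$ is compact, $\lambda$ is a homeomorphism. This proves (a).

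## 5. The walls: proof of (b)

The $(n-2)$-skeleton consists of the points with fewer than $n$ nonzero barycentric coordinates. So (b) follows from the next statement.

**Proposition 3.** *Let $x=\sum_{a\in\sigma}x_aa$ be the expansion of $x$. Then $x$ lies in some $D(\beta)$ if and only if $|\sigma|<n$.*

*Proof.* Suppose $x\in D(\beta)$. By Lemma 1, $h_a(M_\beta)=e_a(M_\beta)=0$ for every $a\in\sigma$. So the linearly independent set $\sigma$ lies in the kernel of $\langle-,\beta\rangle$. This functional is nonzero because $\langle\beta,\beta\rangle>0$. Hence $|\sigma|<n$.

Now suppose that $x$ lies in no $D(\beta)$. Applying Lemma 1 to indecomposable summands, we see that
$$h(W)=e(W)=0\quad\Longrightarrow\quad W=0.\tag{3}$$
Let
$$L=\{a\in\Phi':\ \sigma\cup\{a\}\text{ is compatible}\}\supseteq\sigma .$$

*The set $L$ is compatible.* Let $b\in L$ be positive, and put $W=M_b/tM_b$. Since $e(M_b)=0$, we have $e(W)=0$, and (2) gives $\langle x,W\rangle=0$. So $h(W)=0$, and $W=0$ by (3). Thus $M_b$ is a quotient of some $T^r$. Every $a\in L$ has $e_a(T)=0$, and therefore $e_a(M_b)=0$, as required.

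*The cone on $L$ is a neighbourhood of $x$.* Write $C(\tau)$ for the closed cone spanned by a compatible set $\tau$. These finitely many cones cover $\mathbb R^n$, so those containing $x$ cover a neighbourhood of $x$. If $x\in C(\tau)$, then $\sigma\subseteq\tau$ by uniqueness of expansions, and hence $\tau\subseteq L$. So $x$ is an interior point of $C(L)$ in $\mathbb R^n$.

Since $L$ is linearly independent, this forces $L$ to be a basis in which all coordinates of $x$ are positive. Therefore $\sigma=L$ and $|\sigma|=n$. ∎

## 6. The semi-invariants: proof of (c)

Fix $\beta\in\Phi_+$ and put $V=M_\beta$. For an automorphism $g$ of a projective $P$, the map $\operatorname{Hom}(g,V)$ is block triangular with diagonal blocks $g_{vv}^{\,t}\otimes1_{V_v}$. Hence
$$\chi_\beta(g)=\det\operatorname{Hom}(g,V),\qquad\text{and in particular}\qquad \chi_\beta(s\cdot1_P)=s^{\langle P,V\rangle}\quad(s\in k^\times).\tag{4}$$

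### Every integer point of $D(\beta)$ lies in the support

Let $x\in D(\beta)\cap\mathbb Z^n$. Since $\langle x,\beta\rangle=0$, the matrix of $\operatorname{Hom}(\varphi,V)$ is square for every presentation $\varphi$ of class $x$. Put
$$f(\varphi)=\det\operatorname{Hom}(\varphi,V),$$
with bases chosen as follows. Every pair $(P_1,P_0)$ of class $x$ arises from the unique such pair without common summands by adding one projective $R$ to both terms. Fix bases for that minimal pair, and extend both by the same basis of $\operatorname{Hom}(R,V)$. The determinant does not depend on this last basis, so $f$ satisfies the first rule in (1). It satisfies the second by (4).

By Proposition 2, the expansion of $x$ has integer coefficients. Collecting its positive and negative terms gives $x=\underline{\dim}\,M-\underline{\dim}\,P$ with $P$ projective. By Lemma 1,
$$\operatorname{Hom}(M,V)=\operatorname{Ext}(M,V)=\operatorname{Hom}(P,V)=0 .$$
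Take a projective resolution $0\to P'\xrightarrow{d}P_0\to M\to0$. Then $\varphi=(d,0):P'\oplus P\to P_0$ has class $x$, and $\operatorname{Hom}(\varphi,V)$ is bijective. So $f\neq0$.

### Every point of the support lies in $D(\beta)$

Let $f$ be any virtual semi-invariant of class $x$ and weight $\beta$, and suppose $f(\varphi)\ne0$ for some $\varphi:P_1\to P_0$. Taking $g_0=s$ and $g_1=s^{-1}$ in (1) gives $s^{\langle x,\beta\rangle}=1$ for all $s\in k^\times$. So $\langle x,\beta\rangle=0$.

We claim that $\operatorname{Hom}(\varphi,V)$ is injective. Let $q:P_0\to V$ satisfy $q\varphi=0$. Let $I$ be its image and $\iota:K\hookrightarrow P_0$ its kernel. Then $K$ is projective, and $\varphi=\iota\psi$ for some $\psi:P_1\to K$. For $s\in k^\times$ we have the following identity of maps $P_1\oplus K\to P_0\oplus K$:
$$
\begin{pmatrix}0&\iota\\-\psi&s\end{pmatrix}
=
\begin{pmatrix}s^{-1}&\iota\\0&s\end{pmatrix}
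\begin{pmatrix}\varphi&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s^{-1}\psi&1\end{pmatrix}.
$$
The outer factors are triangular automorphisms. So (1) and (4) give
$$
f\begin{pmatrix}0&\iota\\-\psi&s\end{pmatrix}
=s^{\langle K,V\rangle-\langle P_0,V\rangle}f(\varphi)
=s^{-\langle I,V\rangle}f(\varphi).
$$
The left side is a polynomial in $s$, and $k$ is infinite. Hence $\langle I,V\rangle\le0$.

On the other hand, $I\subseteq V$ and $\operatorname{Ext}^2=0$, so $\operatorname{Ext}(I,V)$ is a quotient of $\operatorname{Ext}(V,V)=0$. Thus $\dim\operatorname{Hom}(I,V)=\langle I,V\rangle\le0$. The inclusion $I\to V$ is therefore zero, so $q=0$. This proves the claim.

For each submodule $U\subseteq V$, the map $\operatorname{Hom}(\varphi,U)$ is a restriction of $\operatorname{Hom}(\varphi,V)$, so it is injective too. Consequently
$$\langle x,U\rangle=\dim\operatorname{Hom}(P_0,U)-\dim\operatorname{Hom}(P_1,U)\le0 .$$
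So $x\in D(\beta)$. This proves (c) and completes the proof of the theorem. ∎

## References

Only (F1)–(F3), from [ASS], are used in the proofs. The other references are for credit and comparison.

* **[A]** S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021). arXiv:1905.02180.
* **[AIR]** T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
* **[ASS]** I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras, Vol. 1*, Cambridge University Press, 2006. Chapters I, III, VII and the Appendix.
* **[BST]** T. Brüstle, D. Smith, H. Treffinger, *Wall and chamber structure for finite-dimensional algebras*, Adv. Math. 354 (2019). arXiv:1805.01880.
* **[C]** C. Chindris, *Cluster fans, stability conditions, and domains of semi-invariants*, Trans. Amer. Math. Soc. 363 (2011). arXiv:0811.1290.
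* **[DW]** H. Derksen, J. Weyman, *Semi-invariants of quivers and saturation for Littlewood–Richardson coefficients*, J. Amer. Math. Soc. 13 (2000), 467–479.
* **[IOTW]** K. Igusa, K. Orr, G. Todorov, J. Weyman, *Cluster complexes via semi-invariants*, Compos. Math. 145 (2009). arXiv:0708.0798.
* **[IOTW2]** K. Igusa, K. Orr, G. Todorov, J. Weyman, *Modulated semi-invariants*. arXiv:1507.03051.
* **[IT]** C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).
* **[ITW]** K. Igusa, G. Todorov, J. Weyman, *Picture groups of finite type and cohomology in type $A_n$*. arXiv:1609.02636.
* **[J]** G. Jasso, *Reduction of τ-tilting modules and torsion pairs*, Int. Math. Res. Not. (2015).
* **[K]** A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. Oxford (2) 45 (1994), 515–530.
* **[MRZ]** R. Marsh, M. Reineke, A. Zelevinsky, *Generalized associahedra via quiver representations*, Trans. Amer. Math. Soc. 355 (2003). arXiv:math/0205152.
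* **[Y]** T. Yurikusa, *Wide subcategories are semistable*, Doc. Math. 23 (2018).
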